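\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{geometry}
\title{Folding and Cutting in Three Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\def\startproof{{\bf {\medskip}{\noindent}Proof: }}
\def\endproof{$\spadesuit$ \newline}
\def\R{\mathbb{R}}

\begin{document}

\maketitle

\begin{abstract}
  A flat origami is a piecewise isometric map from an $n$-dimensional
  complex into $\R^n$ whose layers do not cross in $\R^{n+1}$.
  We prove a fold-and-cut theorem for $3$-dimensional paper: any
  polyhedron with spherical boundary, convex or not, can be cut out
  of a block by folding the block flat and making one straight cut.
  The main step shows that every Euclidean $2$-complex in $\R^3$ folds
  flat with finitely many creases. Another consequence is that every
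  polyhedral $3$-sphere folds flat.
\end{abstract}

\begin{center}
\small
\emph{I must be shutting up like a telescope.}\\[4pt]
-- Lewis Carroll
\end{center}

\section{Introduction}

\subsection{History and Context}

A {\it Euclidean complex\/} is a space made by gluing finitely many
convex polytopes along faces, using isometries. A {\it folding\/} of an
$n$-dimensional Euclidean complex $M$ is a continuous map $F:M\to\R^n$
which is an isometry on each cell of some finite subdivision.
We call $F$ a {\it flat origami\/} if, considered as a map into
$\R^n\times\{0\}\subset\R^{n+1}$, it is a uniform limit of embeddings.
Informally, the layers of paper may touch but may not pass through
each other.

In 1958, V. Zalgaller [{\bf Z\/}] showed that foldings exist in
dimensions up to $4$, and S. Krat [{\bf K\/}] later treated all
dimensions. See [{\bf PY\/}] for an exposition. These results allow
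the layers to cross.

The {\it fold-and-cut theorem\/} says that a sheet of paper can be
folded flat, without crossings, so that one straight cut releases any
polygon drawn on it. There are two constructions, due to E. Demaine,
M. Demaine, and A. Lubiw [{\bf DDL\/}] and to M. Bern, E. Demaine,
D. Eppstein, and B. Hayes [{\bf BDEH\/}]. Bern and Hayes [{\bf BH\/}]
adapted the second one to fold every compact orientable polyhedral
surface flat. Z. Abel et al. flattened convex polyhedra by a continuous
motion in [{\bf A1\/}]. In [{\bf A2\/}], Abel et al. did the same for all
polyhedral surfaces in $\R^3$, using countably many creases.

The book of E. Demaine and J. O'Rourke [{\bf DO\/}, Chapter 26] raises
two further problems.
\begin{itemize}
\item Does the fold-and-cut theorem hold in higher dimensions? In the
  first case, the paper is a solid block, it is folded through
  $\R^4$, and the cut is along a plane.
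\item Can polyhedral {\it complexes\/} be flattened? Here three or more
  sheets may meet along an edge, as in a foam.
\end{itemize}
In this paper we solve the second problem for all complexes in $\R^3$,
and the first one for all polyhedra in $\R^3$ with spherical boundary.

Our method has a parallel in the work of P. Doyle and R. Schwartz
[{\bf DS\/}] on paper tori, which was continued in [{\bf DLST\/}].
They solve the isometry equations explicitly on a collapsed object,
and then show that it is a limit of embedded objects by a perturbation
whose errors are much smaller than the separation it creates.
We do something similar with a much more severe collapse, in which every vertex
goes to one point. They also correct the perturbed object back to an
exact isometry. We do not need that step, because for us the collapsed
object is the goal.

\subsection{Main Results}

\begin{theorem}[Fold-and-Cut]
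  Let $P\subset\R^3$ be a convex polytope, and let $Q$ be a
  polyhedron in the interior of $P$ whose boundary $C$ is a topological
  sphere. There is a flat origami $F:P\to\R^3$ and a plane $H$ such
  that $F^{-1}(H)=C$. The interior of $Q$ goes to one side of $H$, and
  $P-Q$ goes to the other.
\end{theorem}

The proof leads to a folding problem for a $2$-dimensional foam.
We solve that problem in general.

\begin{theorem}[Flattening]
  Every $2$-dimensional Euclidean complex which has a piecewise linear
  embedding in $\R^3$ has a flat origami into $\R^2$.
\end{theorem}

The embedding in the hypothesis need not be isometric.
Our last result is a $3$-dimensional version of the genus $0$ case
of [{\bf BH\/}].

\begin{theorem}[Three-Sphere]
  Every Euclidean complex homeomorphic to $S^3$ has a flat origami
  into $\R^3$.
\end{theorem}

\noindent
{\bf Remarks:\/}
\newline
(1) A complex with a flat origami into $\R^2$ certainly embeds in
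$\R^3$. So the only obstruction to flattening is topological.
\newline
(2) The Flattening Theorem includes non-orientable surfaces with
boundary. The flat states given for these in [{\bf A2\/}] have
infinitely many creases.
\newline
(3) The Three-Sphere Theorem applies to the boundary of any polyhedral
ball in $\R^4$.
\newline
(4) Like [{\bf BDEH\/}] and [{\bf BH\/}], we construct folded states.
We make no claim about motions which reach them, and we give no bound
on the number of creases.
\newline
(5) We do not settle the fold-and-cut problem when $C$ has positive
genus, or in dimensions above $3$. See \S\ref{discuss}.

\subsection{Paper Organization}

In \S 2 we state the Good Fold Lemma, a statement about
$2$-complexes, and deduce the three theorems from it.
In \S 3 we construct the folding promised by the lemma.
In \S 4 we show that this folding is a limit of embeddings.
We write PL for piecewise linear.

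\section{Solid Paper}

\subsection{The Good Fold Lemma}

Let $S$ be the Euclidean plane or the unit sphere. An {\it $S$-complex\/}
is a finite complex of dimension at most $2$ whose faces are convex
polygons of $S$. We define foldings into $S$ as above. A folding is
a flat origami if it is a uniform limit of embeddings into $S\times\R$.
An embedding in $\R^3$ is PL if, after subdivision, it takes geodesic
segments in each face to straight segments.

Suppose that $K$ is an $S$-complex, PL embedded in $\R^3$. A plane $\Pi$
{\it cuts $K$ cleanly\/} if each point of $\Gamma=K\cap\Pi$ has a
neighborhood in $K$ isometric to one of the following models.
\begin{itemize}
\item A {\it book\/}: two or more half-disks glued along their diameters.
  Here $\Gamma$ consists of the radii perpendicular to the diameter.
  The quarter-disks at one end of the diameter lie on one side of $\Pi$,
  and the remaining ones lie on the other side.
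\item A {\it kink\/}: a disk in which $\Gamma$ consists of two
  non-opposite radii. The two sectors lie on opposite sides of $\Pi$.
\end{itemize}

\begin{lemma}[Good Fold]
  Let $K$ be an $S$-complex, PL embedded in $\R^3$.
  \begin{enumerate}
  \item There is a flat origami $f:K\to S$.
  \item Suppose that $\Pi$ cuts $K$ cleanly, and let $H$ be a complete
    geodesic of $S$. We can choose $f$ so that it maps $\Gamma$ into $H$
    and maps the two open sides of $\Pi$ into the two open sides of $H$.
  \end{enumerate}
\end{lemma}

\subsection{Sites on a Surface}

A {\it site\/} is a point from which we will measure distance.
The next lemma uses the protecting neighborhoods familiar from
conforming Delaunay triangulations. Compare [{\bf CCY\/}].

Let $C\subset\R^3$ be a triangulated polyhedral surface. From each
triangle, delete the points whose distance to some vertex lies in
$(0,t)$, and the points whose distance to the boundary of the triangle
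lies in $(0,w)$. Call what is left $Z(t,w)$.

\begin{lemma}
  \label{sites}
  Choose $t$ small, then $w$ small, and then let $A\subset Z(t,w)$ be
  finite and sufficiently dense in each component. For each $x\in C$,
  all the points of $A$ nearest to $x$ in $\R^3$ lie in the smallest
  closed simplex containing $x$.
\end{lemma}

\startproof
The set $Z(t,0)$ has this property. Indeed, a point of $Z(t,0)$ nearest
to $x$ is $x$ itself, or a vertex within $t$ of $x$, or the radial
projection of $x$ to the sphere of radius $t$ about that vertex.

Next we show that $Z(t,w)$ has the property for small $w$. When $x$
lies on an edge, its nearest points have not been deleted, so there is
nothing to prove. Suppose that along a sequence $w\to0$ we have points
$x$ interior to a triangle $\Delta$, with nearest points $z\notin\Delta$.
A limit of the points $z$ is a point of $Z(t,0)$ nearest to a point of
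$\Delta$, so it lies in $\partial\Delta$. It is not a vertex, because
vertices are isolated in $Z(t,0)$. Hence it is interior to an edge $e$,
and $z$ lies in another triangle containing $e$. Rotation about $e$
carries $z$ to a point of $Z(t,w)\cap\Delta$ which is strictly closer
to $x$. This is a contradiction.

For each closed simplex $\sigma$, both $Z(t,w)\cap\sigma$ and
$Z(t,w)-\sigma$ are compact. So the first is closer than the second to
the points of $\sigma$ by a uniform margin, and the property passes
to $A$.
\endproof

\subsection{Coning}

Let $M$ be a Euclidean complex which is a connected $3$-manifold,
possibly with boundary. Suppose that $M$ is divided into finitely many
balls $V_a$. Each $V_a$ is a cone over $\partial V_a$ from an interior
point $a$, made of Euclidean pyramids. Let $W=\bigcup\partial V_a$.
For $x\in V_a$ let $X(x)$ be the distance from $a$ to $x$ along the ray
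through $x$. For $x\ne a$ let $\nu(x)\in W$ be the end of that ray.
We assume the following.
\begin{itemize}
\item[(a)] $X$ is well defined on $W$.
\item[(b)] $W-V_a$ is nonempty and connected for each $a$.
\end{itemize}
By (a), two pyramids with the same base are congruent. Hence radial
projection from the apexes makes $W$ into a spherical complex.

Formula (\ref{cone}) below is the one used in [{\bf Z\/}] and
[{\bf K\/}]. What we add is the statement about crossings. We use two
classical theorems.
\begin{itemize}
\item (Bing [{\bf B\/}]) An embedding of a finite $2$-complex in a
  triangulated $3$-manifold can be uniformly approximated by embeddings
  with polyhedral image.
\item (Alexander; see [{\bf M\/}]) A polyhedral $2$-sphere in $S^3$ is
  carried to the standard one by a PL homeomorphism of $S^3$.
\end{itemize}

\begin{lemma}
  \label{coning}
  If $f:W\to S^2$ is a flat origami then so is the map
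  \begin{equation}
    \label{cone}
    F(x)=X(x)\,f(\nu(x)),\qquad F(a)=0.
  \end{equation}
\end{lemma}

\startproof
If $f$ is an isometry on a triangle of $W$, then $F$ is an isometry on
the pyramids over it. So $F$ is a folding.

Identify $S^2\times\R$ with a neighborhood of the equator of
$S^3\subset\R^4$. By Bing's theorem there are embeddings
$\psi_n:W\to S^3$ with polyhedral image which converge to $f$. By (b),
the rest of $\psi_n(W)$ lies on one side of the sphere
$\psi_n(\partial V_a)$. By Alexander's theorem the other side is an open
ball, and it is a component of $S^3-\psi_n(W)$. Different sites give
components with different boundaries. So $\psi_n$ extends, by coning, to
an embedding $\Psi_n:M\to S^3$.

Let $\tau(x)\in[0,1]$ be the fraction of its ray that lies between the
site and $x$. Define the {\it squeeze\/} $p_\delta:M\to M$ to be the
homeomorphism which preserves each ray and replaces $\tau$ by
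$\tau^\delta$. As $\delta\to0$, it converges to $\nu$ uniformly on
compact sets which miss the sites. The map
$$x\mapsto\big(X(x)+1/n\big)\,\Psi_n(p_\delta(x))$$
embeds $M$ in $\R^4$, because its direction alone determines $x$.
Near the sites it is close to $0$. So it converges uniformly to $F$,
provided that $\delta\to0$ fast enough as $n\to\infty$.
\endproof

Here is how we check (b). It suffices that all the sites other than $a$
can be joined by paths in $M-V_a$, and that each set $\partial V_b-V_a$
is connected. Indeed, such a path passes from cell to cell through
points of $W-V_a$.

\subsection{Proofs modulo the Good Fold Lemma}

The Flattening Theorem is the first statement of the Good Fold Lemma,
with $S=\R^2$.
\newline
\newline
{\bf The Fold-and-Cut Theorem:\/}
Choose $A\subset C$ as in Lemma \ref{sites}. For $a\in A$ let $V_a$ be
the set of points of $P$ having $a$ as a nearest site. These convex
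polytopes satisfy (a). Let $\Gamma=W\cap C$.

Suppose that $x\in C\cap V_a$ and $x\neq a$. The smallest simplex
containing $x$ also contains $a$. The line from $a$ through $x$ leaves
this simplex through a face which does not contain $a$, and by Lemma
\ref{sites} it has already left $V_a$ by then. Thus $C\cap V_a$ is the
cone from $a$ over $\Gamma\cap V_a$. Being contractible, it does not
separate $C$. Likewise the convex set $V_a\cap V_b$ does not separate
$\partial V_b$. This gives (b).

Now consider $x\in\Gamma$. If $x$ is interior to a triangle of $C$, all
its nearest sites lie in the plane of the triangle. Near $x$, the
complex $W$ and its spherical metric are symmetric under reflection in
this plane, and we see a book. If $x$ is interior to an edge of $C$,
it has exactly two nearest sites, both on the edge. Near $x$, the
complex $W$ is a plane perpendicular to the edge, and we see a kink or
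a book with two pages. The vertices of $C$ are sites and do not lie
in $W$.

Regard $P$ as a subset of $S^3$. By Alexander's theorem, the complement
of one site is PL homeomorphic to $\R^3$ in such a way that $C$ becomes
a plane $\Pi$. We have just seen that $\Pi$ cuts $W$ cleanly. The Good
Fold Lemma gives a flat origami $f:W\to S^2$ for which $\Gamma$ is the
preimage of a great circle and the two sides of $C$ go to opposite
hemispheres. Let $H$ be the plane of this circle and let $F$ be as in
Lemma \ref{coning}. Then $F^{-1}(H)$ consists of the sites and the rays
which end on $\Gamma$. This is exactly $C$. Every other ray, minus its
site, lies on the same side of $C$ as its endpoint. This proves the
theorem.
\newline
\newline
{\bf The Three-Sphere Theorem:\/}
Subdivide $M$ into a simplicial complex. It is a PL $3$-sphere, by
Moise's theorem [{\bf M\/}]. Choose one set $A$ in the $2$-skeleton so
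that Lemma \ref{sites} holds for the boundary of every tetrahedron.
In each tetrahedron, take the Voronoi cells of the sites on its
boundary. By Lemma \ref{sites} these agree along common faces, and the
union $V_a$ of the cells of $a$ is a cone over a copy of the link of
$a$. So $V_a$ is a ball, $M-V_a$ is connected, and (a) holds.

If $a$ and $b$ lie on a common edge, then $V_a\cap V_b$ is empty or
star-shaped about their midpoint. Otherwise $a$ and $b$ lie in at most
two common tetrahedra, and $V_a\cap V_b$ is a union of at most two convex
sets with convex intersection. In neither case does it separate
$\partial V_b$, so (b) holds. Finally, $W$ misses the sites and
therefore PL embeds in $\R^3$. Now apply the Good Fold Lemma and Lemma
\ref{coning}.

\section{The Collapsed Complex}

We will fold $K$ by a formula like (\ref{cone}). Each sheet of $K$ becomes
a system of thin pockets, and the sheets underneath it must fit inside
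these pockets. We arrange this by giving the lower sheets much denser
sites. For the first statement of the Good Fold Lemma, take $\Pi$ far
away and ignore everything we say about $\Gamma$.

\subsection{The Stack}

Enclose $K$ in a convex polytope. Cut the polytope by finitely many
planes into convex cells, so that $K$ is a subcomplex of the union $L$
of the boundaries of the cells. Since $\Gamma$ is collared on both sides
in $K$, moving $\Pi$ to a nearby generic plane only changes $\Gamma$ by a
PL homeomorphism of $K$ which respects the sides. So we assume that $\Pi$
contains no vertex of $L$ and is parallel to no face. From now on
$\Gamma$ denotes $L\cap\Pi$.

Choose a vertical direction which is parallel to $\Pi$ and to no face of
$L$. Number the cells $1,\ldots,m$ in order of how many cutting planes
lie above them. The $j$th cell has a top disk $T_j$ and a bottom disk
$B_j$, with the same boundary. Let $\Sigma_0$ be the top of the whole
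polytope. The cells directly above a given cell come earlier in the
order. Hence $T_j\subset\Sigma_{j-1}$, where
\begin{equation}
  \Sigma_j=(\Sigma_{j-1}-T_j)\cup B_j.
\end{equation}
The disks $\Sigma_j$ cover $L$. Either $\Gamma$ misses both $T_j$ and
$B_j$, or it crosses each of them in one arc. This is all we retain
from the embedding in $\R^3$.

Now we extend the metric from $K$ to $L$. After adjusting by a PL
homeomorphism of $K$ which preserves $\Gamma$ and its sides, the edges
of $L$ that lie in $K$ miss the kinks and cross $\Gamma$ at right
angles. Cut $\Gamma$ into short pieces, with each kink at the middle of
a piece. Thicken each piece in $K$ to a convex quadrilateral, two of
whose opposite sides cross $\Gamma$ perpendicularly at the ends of the
piece. At a kink, take these sides short in the convex sector and long
enough in the reflex sector for the quadrilateral to contain the kink.
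Thicken the other pieces of $\Gamma$ too, and declare them to be
quadrilaterals of the same kind, with no kink and with matching sides.

Divide the rest of $K$ into small convex polygons. Triangulate the rest
of $L$ so that each new triangle has at most one edge that already has a
length, and so that this length is less than $1$. Give the new edges
length $1$. Now $L$ is an $S$-complex with convex faces of diameter at
most $1$. The disks $T_j$ and $B_j$ are subcomplexes, and no vertex lies
on $\Gamma$. It suffices to prove the Good Fold Lemma for $L$.

\subsection{The Sites}

List the cells of $L$ as follows. Start with the vertices of $\Sigma_0$.
Then, for $j=1,\ldots,m$ in turn, list the faces of $T_j$, the interior
edges of $T_j$, and the interior vertices of $B_j$. Finish with the
faces and then the edges of $\Sigma_m$. This order has two properties.
\begin{itemize}
\item A vertex precedes the edges and faces containing it, and a face
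  precedes its edges.
\item The faces and interior edges of $T_j$ precede all the faces,
  edges, and interior vertices of $B_j$.
\end{itemize}
Going down the list, give each cell $c$ a {\it scale\/} $s_c>0$ which is
sufficiently small in terms of all earlier choices. In particular, each
scale is much smaller than the cube of the previous one. The
{\it vertex disk\/} of a vertex $v$ is the closed ball of radius $s_v$
about $v$. Here are the sites.
\begin{enumerate}
\item Every vertex is a site.
\item From an edge $e$ remove the points closer than $s_v+s_e^3$ to an
  endpoint $v$. Put sites along the remaining segment, with gaps between
  $s_e$ and $2s_e$. Include its two ends, and its intersection with
  $\Gamma$ if there is one.
\item In a face $\Delta$, consider the points at distance at least
  $s_\Delta$ from $\partial\Delta$, at least $10s_\Delta$ from $\Gamma$,
  and at least $s_v+s_\Delta^3$ from each vertex $v$. Take a finite
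  $s_\Delta$-dense subset of these.
\item If $\Gamma$ crosses $\Delta$, put a row of sites along
  $\Gamma\cap\Delta$, joining the two sites at its ends, with gaps
  between $s_\Delta$ and $2s_\Delta$. If there is a kink, make the row
  symmetric about the kink, which is not a site.
\end{enumerate}
For $x$ in a closed face $\Delta$, {\it nearest site\/} means nearest
among the sites in $\Delta$. Let $X(x)$ be the distance to a nearest site.

\begin{lemma}
  \label{near}
  Each face $\Delta$ has the following properties.
  \begin{enumerate}
  \item If $x$ lies on a closed edge $e$, so do its nearest sites.
  \item If two sites on $\partial\Delta$ are both nearest to some point,
    they are consecutive sites on an edge.
  \item If $x\in\Gamma$, its nearest sites are those nearest to it
    along $\Gamma$.
  \item We have $X\le20s_\Delta$ outside the vertex disks, and
    $X\le s_v/2+10s_\Delta$ in the vertex disk of $v$.
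  \end{enumerate}
\end{lemma}

\startproof
(1) All sites not on $e$ are at distance at least $s_\Delta/2$ from $e$.
This settles the case when $x$ is outside the vertex disks. Suppose that
$x$ is at distance $\rho\le s_v$ from an endpoint $v$. If $\rho\le s_v/3$
then $v$ is the nearest site. Otherwise $e$ has a site at distance
$s_v+s_e^3-\rho$ from $x$. Any site not on $e$ is at distance at least
$s_v-\rho+\kappa$, where $\kappa>0$ depends only on $s_v$ and $s_\Delta$.
Since $s_e$ is chosen later, we may assume that $s_e^3<\kappa$.

(2) As $s_\Delta$ and the later scales tend to $0$, the sites converge to
the set consisting of the vertices and the complement of the open vertex
disks. A point has either one nearest point in this set, or two: a
vertex, and a point on the boundary of its disk. So for small scales the
two sites lie on a common closed edge. Sites on a geodesic segment have
disjoint Voronoi cells in $\Delta$ unless they are consecutive.

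(3) The row has a site within $s_\Delta$ of $x$. This beats the sites of
type 3. The site at an end of the row beats the other sites on its
edge, which is perpendicular to $\Gamma$. A site on the opposite arm of a
kink is strictly farther from $x$ than its mirror image, unless $x$ is
the kink.

(4) A point outside the vertex disks is within $2s_\Delta$ of a site of
type 3, or of the part of an edge that carries sites, or else it is
within $11s_\Delta$ of $\Gamma$. This gives the first bound. At distance
$\rho\le s_v$ from $v$ we then have
$X\le\min(\rho,\ s_v-\rho+20s_\Delta)$.
\endproof

\subsection{The Collar}

If all the sites went to one point of $H$, the preimage of $H$ would be
too large. As in [{\bf BDEH\/}], we fix this with a thin offset of the
cut.

Choose $h>0$ much smaller than all the scales. Replace each site
$a\in\Gamma$ by the two points $a^\pm$ at distance $h$ from $a$ on the
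perpendicular to $\Gamma$. The sign records the side of $\Gamma$.
Statements 1, 2, and 4 of Lemma \ref{near} still hold, with the same
proofs.

Let $a,b$ be consecutive on $\Gamma$. The reflection which swaps $a$ and
$b$ also swaps $a^\pm$ and $b^\pm$. Draw the geodesics from $a^\pm$
perpendicular to $a^-a^+$, until they meet the mirror at points $c^\pm$.
We get a convex quadrilateral $a^-a^+c^+c^-$ and its mirror image. The
{\it collar\/} $N$ is the union of all these quadrilaterals. By Statement
3 of Lemma \ref{near} and by symmetry, $a^+$ is the unique nearest site
along $a^+c^+$,except that $b^+$ ties with it at $c^+$. The same holds on the negative
side. It follows that a segment from a point of $L-N$ to a nearest site
never enters the interior of $N$.

Delete the interior of $N$ and glue each segment $a^+c^+$ linearly to
$a^-c^-$. Call the result $L'$, and call the glued set the {\it seam\/}.
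We keep the names $T_j,B_j,\Sigma_j$ for the corresponding disks in
$L'$. Near a kink the two glued segments have slightly different
lengths, so $X$ can have two values on the seam, one from each side. All
our maps will preserve the closed sides, and our statements about $X$
apply to each closed side separately.

Let $V\subset L'$ be the graph of points having more than one nearest
site. Each site $a$ has a {\it cell\/}, which is a cone from $a$ over a
subgraph of $V$. We define $\nu$, $\tau$, and the squeeze $p_\delta$ as in
\S 2. We call $X$ the {\it height\/}. The {\it angular length\/} of an
arc of $V$ is the angle it subtends at an adjacent site. By reflection
symmetry, both adjacent sites give the same answer.

\subsection{Sliding the Bottom under the Top}

Fix $j$, and let $D$ be either $T_j$ or $B_j$. By Lemma \ref{near}, the
cells in $D$ of two boundary sites meet only when the sites are
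consecutive on $\partial D$. In that case they meet in a segment, which
we call a {\it spoke\/}. It starts at the midpoint between the two sites
and is perpendicular to the edge. So the cells of the boundary sites form
an annulus. Its inner boundary is a simple closed curve in $V$, the
{\it ring\/}. The ends of the spokes cut the ring into arcs, one for each
boundary site. The ring bounds a disk $D^\circ$, the {\it core\/}, which
is the union of the cells of the interior sites.

\begin{lemma}
  \label{slide}
  There is a homeomorphism $k_j:B_j^\circ\to T_j^\circ$, an identification
  of $T_j^\circ$ with the unit disk, and a continuous map
  $g_j:V\cap B_j\to V\cap T_j$, with these properties.
  \begin{enumerate}
  \item The center of $T_j^\circ$ is the image under $k_j$ of a site. If
    the seam crosses the cores, then it is a diameter of $T_j^\circ$, and
    $k_j$ preserves its sides.
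  \item On $V\cap B_j^\circ$, the map $g_j$ is $k_j$ followed by radial
    projection to the ring. It is injective on each arc of some finite
    subdivision.
  \item $g_j$ maps each spoke homeomorphically onto the spoke with the same
    starting point.
  \item $X(y)<X(g_j(y))$ for all $y\notin\partial B_j$.
  \end{enumerate}
\end{lemma}

\startproof
Let $w$ be the smallest scale of a face or interior edge of $T_j$. Let
$w'$ be the largest scale of a face, edge, or interior vertex of $B_j$.
Then $w'$ is much smaller than $w^3$.

A point on the ring of $T_j$ is equidistant from a boundary site and an
interior site. These are at least $w/2$ apart. If the boundary site is a
vertex $v$, they are at least $s_v+w^3$ apart. Hence, in $T_j$,
\begin{equation}
  \label{high}
  X\ge\frac w4\ \text{ on the ring},\qquad
  X\ge\frac{s_v+w^3}2\ \text{ on the ring arc of } v.
\end{equation}
In $B_j$, Lemma \ref{near} gives
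\begin{equation}
  \label{low}
  \begin{aligned}
  X&\le20w' &&\text{outside the disks of the boundary vertices},\\
  X&\le s_v/2+10w' &&\text{in the disk of a boundary vertex } v.
  \end{aligned}
\end{equation}

\noindent
{\bf The Spokes:\/}
On two spokes with the same starting point, $X$ is the same increasing
function of angular length. We claim that the spoke in $T_j$ is the
longer one. If one of the two adjacent sites is a vertex, this follows
from the second bounds in (\ref{high}) and (\ref{low}). Otherwise the
spoke in $B_j$ starts outside the vertex disks and moves away from the
endpoints of its edge. It cannot rise above height $20w'$ while outside
the disks, so it never reaches another one. Now the first bounds give
the claim. Let $g_j$ be linear in angular length on each spoke. This
gives Statement 3, and Statement 4 on the spokes.
\newline
\newline
{\bf The Cores:\/}
Let $v$ be a boundary vertex and let $a,a'$ be the adjacent boundary
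sites. In $B_j$, take the spokes of $a$ and $a'$ which do not border the
cell of $v$. Prolong them to distance $100w'$ from the boundary. Join
their ends by an arc which runs just outside the vertex disk and stays
at least $50w'$ from $\partial B_j$. By (\ref{low}) and convexity, the
added path lies in $B_j^\circ$. It cuts off a disk $E_v\subset B_j^\circ$,
whose remaining boundary consists of the ring arcs of $a,v,a'$. The part
$E_v'$ of $B_j^\circ$ in the vertex disk is a compact subset of $E_v$ which
misses the added path. The disks $E_v$ are disjoint from each other and
from the seam.

Choose any $k_j$, and any identification with the unit disk, which
satisfy Statement 1 and match up the ring arcs of the same boundary
sites. Use a central site outside the disks $E_v$. View $E_v$ as a
rectangle, with the ring arc of $v$ and the added path as opposite sides.
There is a homeomorphism of $E_v$, fixing these two sides, which pushes
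$E_v'$ as close as we like to the ring arc of $v$. Precompose $k_j$ with
these homeomorphisms, and define $g_j$ as in Statement 2.

Now $g_j(E_v')$ is as close as we like to the ring arc of $v$ in $T_j$. So
Statement 4 holds on $E_v'$ by the second bounds in (\ref{high}) and
(\ref{low}). It holds on the rest of the core by the first bounds.
Taking the homeomorphisms PL and in general position makes $g_j$
piecewise injective.
\endproof

Choose an embedding $u=(u_1,u_2):\Sigma_0\to\R^2$ such that $u_1$ is
positive on the positive side of the seam and negative on the negative
side. We may assume that $u_1$ is piecewise strictly monotone on
$V\cap\Sigma_0$. Define $\phi:V\to\R$ inductively by
\begin{equation}
  \label{phi}
  \phi=u_1\ \text{ on } V\cap\Sigma_0,\qquad
  \phi=\phi\circ g_j\ \text{ on } V\cap B_j.
\end{equation}
This function is continuous and piecewise strictly monotone. It is
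nonnegative on the positive side and nonpositive on the negative side.

\subsection{The Pleats}

We want to use $\phi$ as a polar angle, but it does not preserve angular
length. We fix this with fine zigzags, along which the height is
monotone. Y. Burago and V. Zalgaller [{\bf BZ\/}] use pleats of the same
kind.

\begin{lemma}
  \label{pleat}
  After multiplying $u_1$ by a small positive constant, there is a finite
  subdivision of $V$ into arcs and a continuous map $\pi:V\to V$ with
  these properties.
  \begin{enumerate}
  \item $X$ is strictly monotone on each arc. The map $\pi$ sends each arc
    onto itself, fixes its endpoints, and preserves its interior. The
    points of $V$ on the edges of $L$ or on the seam are endpoints.
  \item The function $\theta=\phi\circ\pi$ is piecewise linear with slopes
    $\pm1$ with respect to angular length, and $|\theta|<1$.
  \item If $y\in V\cap B_j$ and $g_j(\pi(y))=\pi(y')$, then $X(y)\le X(y')$.
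  \end{enumerate}
\end{lemma}

\startproof
By compactness there is $\mu>0$ such that $X\circ g_j-X>2\mu$ on each
$V\cap B_j^\circ$. A face lies in at most one $B_j$ and at most one $T_j$.
So the spokes fall into {\it chains\/}, in which each spoke is mapped by
some $g_j$ onto the previous one. In each chain choose short initial
arcs $I_1,I_2,\ldots$, each mapped onto the previous one. Make them so
short that on each of them $\phi$ is strictly monotone and $X$ varies by
less than $\mu$.

On the remaining parts of the spokes of the $B_j$ we have
$X\circ g_j-X>2\mu'$ for some $\mu'\in(0,\mu)$. Cut the rest of $V$ into
arcs on which $X$ and $\phi$ are strictly monotone and $X$ varies by less
than $\mu'$. Among the endpoints include the vertices of $V$ and the
points named in Statement 1. For any $\pi$ as in Statement 1, these
margins give Statement 3, unless $y$ lies in the initial arc of a spoke
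of $B_j$.

Scale $u_1$ so that $|u_1|<1$ and so that on each arc the variation $\ell$
of $\phi$ is less than the angular length $\alpha$. Let $s\in[0,\alpha]$
be angular length along the arc, and let $\xi\in[0,\ell]$ be the variation
of $\phi$, both measured from the same end. To define $\pi$ we give the
$\xi$-coordinate of $\pi(y)$ as a function of the $s$-coordinate of $y$.
Choose a closed interval $J\subset(0,\ell)$. Let $\xi$ increase at unit
speed until it reaches $J$, zigzag at unit speed inside $J$, and then
increase at unit speed so as to reach $\ell$ when $s=\alpha$. This gives
Statements 1 and 2. The {\it lag\/} $s-\xi$ is nondecreasing. It equals
$0$ to the left of $J$ and $\alpha-\ell$ to the right of $J$.

In a chain, measure from the common starting point. By (\ref{phi}), the
arcs $I_i$ have the same $\ell$, and the maps between them preserve $\xi$.
By Lemma \ref{slide}, their angular lengths satisfy
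$\alpha_1>\alpha_2>\cdots$. Choose disjoint intervals $J_1,J_2,\ldots$
from left to right. Suppose that $y\in I_{i+1}$ and $y'\in I_i$ give the
same value of $\xi$. If this value is to the left of $J_{i+1}$, then $y$
has lag $0$. Otherwise it is to the right of $J_i$, and $y'$ has lag
$\alpha_i-\ell>\alpha_{i+1}-\ell$. In both cases the lag of $y$ is at most
that of $y'$. Hence $s(y)\le s(y')$, and so $X(y)\le X(y')$.
\endproof

\subsection{The Folding}

Choose points $O^\pm$ on opposite sides of $H$, at distance $h$ from $H$,
on a common perpendicular. Let $\lambda^\pm$ be rays from $O^\pm$,
perpendicular to $O^-O^+$ and on the same side of it. Let
$\Pi^\pm(r,\theta)\in S$ be the point with polar coordinates $(r,\theta)$
about $O^\pm$, with the angle measured from $\lambda^\pm$ towards the
positive side of $H$. On the two sides of the collar define
\begin{equation}
  \label{fold}
  f(x)=\Pi^\pm\big(X(x),\ \theta(\nu(x))\big).
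\end{equation}
The sites go to $O^\pm$. By Lemma \ref{pleat}, this map is an isometry on
the triangle joining a site to any arc on which $\theta$ is linear.

Since $\theta=0$ on the seam, $f$ maps $a^\pm c^\pm$ isometrically into
$\lambda^\pm$. So $f$ extends isometrically to each quadrilateral
$a^-a^+c^+c^-$. The extensions agree on common sides. We now have a
folding $f:L\to S$.

In each quadrilateral, $\Gamma$ is the perpendicular bisector of $a^-a^+$,
so it is exactly the preimage of $H$. On the positive side of the collar
we have $0\le\theta<1$, so the image is strictly on the positive side of
$H$. The negative side is similar. Thus $f$ treats $\Gamma$ and its sides
as the Good Fold Lemma requires.

\section{Opening the Layers}

\subsection{Proof of the Good Fold Lemma}

It remains to approximate $f$ by embeddings into $S\times\R$. We fix
$\epsilon>0$ and then take $\delta>0$ much smaller. Extend $\pi$ to $L'$
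by coning, so that it preserves each cell and the function $\tau$. The
extension maps each face onto itself. It fixes the seam and preserves the
two open sides.
\newline
\newline
{\bf Horizontal Coordinates:\/}
Let $q_\delta$ be the homeomorphism of the unit disk $T_j^\circ$ which
raises the radius to the power $\delta$. Define a homeomorphism
$G_j:B_j\to T_j$ as follows.
\begin{itemize}
\item On the cell of a boundary site, $G_j$ is the cone over $g_j$. It
  preserves $\tau$.
\item On the core, $G_j=q_\delta\circ k_j\circ p_\delta$.
\end{itemize}
The two formulas agree on the ring, and $G_j$ is the identity on
$\partial B_j$. As $\delta\to0$,
\begin{equation}
  \label{limit}
  G_j\to g_j\circ\nu
\end{equation}
uniformly on compact subsets of $B_j^\circ$ which miss the sites.

Define $U:L'\to\Sigma_0$ to be the identity on $\Sigma_0$, and inductively
$U=U\circ G_j$ on $B_j$. Then $U$ is a homeomorphism on each $\Sigma_j$.
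So a fiber of $U$ has one point in each $\Sigma_j$. Its points in
$\Sigma_j$ and $\Sigma_{j-1}$ are either equal, or else the first is
interior to $B_j$ and $G_j$ maps it to the second. Put
\begin{equation}
  \Phi=(\Theta,Z)=u\circ p_\delta\circ U\circ\pi:\ L'\to\R^2.
\end{equation}
The function $\Theta$ is zero on the seam, and elsewhere has the sign of
the side.

Consider a compact set which misses the sites. By (\ref{limit}) and
induction on $j$, its image under $U$ stays away from the sites as
$\delta\to0$. By (\ref{phi}), the function $\phi\circ\nu\circ U$ converges
on it to $\phi\circ\nu$. Therefore
\begin{equation}
  \label{angle}
  \Theta\to\phi\circ\nu\circ\pi=\theta\circ\nu
\end{equation}
uniformly on such compact sets.
\newline
\newline
{\bf Heights:\/}
The next lemma says that $X$ orders the layers correctly, up to an error
of $\epsilon$.

\begin{lemma}
  \label{order}
  Let $\delta$ be sufficiently small, and suppose that
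  $G_j(\pi(x))=\pi(x')$. If $\pi(x)$ lies in the cell of a boundary site
  of $B_j$, then $X(x)\le X(x')$. If $\pi(x)\in B_j^\circ$, then
  $X(x)\le X(x')+\epsilon$.
\end{lemma}

\startproof
In the first case $\tau(x)=\tau(x')$. Unless both points are sites,
Statement 3 of Lemma \ref{pleat} applies to $\nu(x)$ and $\nu(x')$. Since
$X=\tau\cdot(X\circ\nu)$, we are done.

Suppose that the second claim fails along a sequence $\delta\to0$. Pass to
a subsequence on which $x\to x_0$ and $x'\to x_0'$ within one closed side.
Then $X(x_0)\ge X(x_0')+\epsilon$, so $x_0$ is not a site. Let
$y=\nu(x_0)$. By (\ref{limit}) we have $\pi(x_0')=g_j(\pi(y))$. Hence
$x_0'\in V$, and Lemma \ref{pleat} gives $X(x_0')\ge X(y)\ge X(x_0)$. This
is a contradiction.
\endproof

Now we separate the layers by more than this error. Choose a continuous
function $\beta_j:B_j\to[0,2\epsilon]$ which vanishes exactly on
$\partial B_j$ and equals $2\epsilon$ on $B_j^\circ$. Define
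$$b=(2m+1)\epsilon\ \text{ on }\Sigma_0,\qquad
b=b\circ G_j-\beta_j\ \text{ on }B_j,\qquad R=X+b\circ\pi.$$
Then $0<R-X\le(2m+1)\epsilon$.

\begin{lemma}
  \label{inj}
  If $x\ne x'$ and $\Phi(x)=\Phi(x')$ then $R(x)\ne R(x')$. If these points
  lie on the seam, the sign of $R(x)-R(x')$ is the same from both sides.
\end{lemma}

\startproof
Suppose first that $\pi(x)=\pi(x')$. Then $\tau(x)=\tau(x')>0$, and $\nu(x)$
and $\nu(x')$ are distinct interior points of one arc from Lemma
\ref{pleat}. So $X(x)\ne X(x')$, and hence $R(x)\ne R(x')$. This case does
not occur on the seam.

Otherwise $\pi(x)$ and $\pi(x')$ are distinct points in a fiber of $U$.
After swapping them if necessary, we get from $\pi(x)$ to $\pi(x')$ by a
sequence of maps $G_j$, each applied at an interior point of $B_j$. We
claim that $R(x)<R(x')$. Since $\pi$ is onto, it suffices to treat one
step. For one step,
$$R(x')-R(x)=X(x')-X(x)+\beta_j(\pi(x)),$$
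and this is positive by Lemma \ref{order}, from either side.
\endproof

\noindent
{\bf The Embedding:\/}
On the two sides of the collar define
\begin{equation}
  E(x)=\Big(\Pi^\pm\big(R(x),\Theta(x)\big),\ \epsilon Z(x)\Big)
  \in S\times\R.
\end{equation}
Since $R$ is small and positive and $|\Theta|<1$, Lemma \ref{inj} shows
that $E$ is injective on each side. The two images lie over two disjoint
sectors, which are separated by the strip between $\lambda^+$ and
$\lambda^-$.

A point $x$ of the seam has two copies $x^\pm\in\partial N$, and the
segments $x^-x^+$ foliate $N$. The points $E(x^\pm)$ lie over
$\lambda^\pm$ and have the same last coordinate. Map $x^-x^+$ linearly to
the geodesic segment joining them. If two different seam points have the
same last coordinate, then they have the same value of $\Phi$. By Lemma
\ref{inj}, the corresponding segments meet $\lambda^+$ and $\lambda^-$ in
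the same order, so they are disjoint. Hence $E$ is an embedding of $L$.

Let $\epsilon\to0$, with $\delta\to0$ sufficiently fast. Then $R\to X$
uniformly. Away from the sites, $E$ converges to $(f,0)$ by
(\ref{angle}) and (\ref{fold}). Near the sites both maps are close to
$(O^\pm,0)$. On the collar both maps are determined by the endpoints of
the segments $x^-x^+$. So $E\to(f,0)$ uniformly. This completes the proof
of the Good Fold Lemma, and with it the proofs of our three theorems.

\subsection{Discussion}
\label{discuss}

We close by pointing out where the restrictions in the Fold-and-Cut
Theorem come from. We used the assumption that $C$ is a sphere to realize
$W\cap C$ as a plane section of $W$. When $C$ has positive genus, no
homeomorphism of space carries it into a plane, and the Good Fold Lemma
does not apply.

We used the dimension in Lemma \ref{pleat}. Coning twice reduces a solid
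to a graph, and on a graph any excess length can be absorbed by zigzags,
one arc at a time. For $4$-dimensional paper the graph $V$ would be
replaced by a $2$-complex, which we would have to fold with its layers in
an order prescribed by the height. We do not know how to do this.

\section{References}

\setlength{\parskip}{0.6\baselineskip}

\noindent
[{\bf A1\/}] Z. Abel, E. D. Demaine, M. L. Demaine, J. Itoh, A. Lubiw,
C. Nara, J. O'Rourke, {\it Continuously flattening polyhedra using
straight skeletons\/}, Proc. 30th Symposium on Computational Geometry
(2014)

\noindent
[{\bf A2\/}] Z. Abel, E. D. Demaine, M. L. Demaine, J. S. Ku, J. Lynch,
J. Itoh, C. Nara, {\it Continuous flattening of all polyhedral manifolds
using countably infinite creases\/}, Comput. Geom. 98, 101773 (2021)

\noindent
[{\bf B\/}] R. H. Bing, {\it An alternative proof that $3$-manifolds can
be triangulated\/}, Annals of Mathematics 69, pp 37--65 (1959)

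\noindent
[{\bf BDEH\/}] M. Bern, E. D. Demaine, D. Eppstein, B. Hayes,
{\it A disk-packing algorithm for an origami magic trick\/},
Origami$^3$, A K Peters, pp 17--28 (2002)

\noindent
[{\bf BH\/}] M. Bern, B. Hayes, {\it Origami embedding of piecewise-linear
two-manifolds\/}, Algorithmica 59, pp 3--15 (2011)

\noindent
[{\bf BZ\/}] Y. D. Burago, V. A. Zalgaller, {\it Isometric piecewise
linear immersions of two-dimensional manifolds with polyhedral metrics
into $\R^3$\/}, St. Petersburg Math. J. 7(3), pp 369--385 (1996)

\noindent
[{\bf CCY\/}] D. Cohen-Steiner, \'E. Colin de Verdi\`ere, M. Yvinec,
{\it Conforming Delaunay triangulations in 3D\/}, Comput. Geom. 28 (2004)

\noindent
[{\bf DDL\/}] E. D. Demaine, M. L. Demaine, A. Lubiw, {\it Folding and
cutting paper\/}, Lecture Notes in Computer Science 1763 (2000)

\noindent
[{\bf DLST\/}] P. G. Doyle, F. Lander, R. E. Schwartz, S. Trettel,
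{\it A Universal $8$-Vertex Origami Torus Triangulation\/},
arXiv 2611.21909 (2026)

\noindent
[{\bf DO\/}] E. D. Demaine, J. O'Rourke, {\it Geometric Folding
Algorithms: Linkages, Origami, Polyhedra\/}, Cambridge University Press
(2007)

\noindent
[{\bf DS\/}] P. Doyle, R. E. Schwartz, {\it Collapsibility and Near
Universality for Vertex Minimal Paper Tori\/}, arXiv 2510.12623 (2025)

\noindent
[{\bf K\/}] S. Krat, {\it Approximation problems in length geometry\/},
Ph.D. thesis, Pennsylvania State University

\noindent
[{\bf M\/}] E. E. Moise, {\it Geometric Topology in Dimensions 2 and 3\/},
Springer (1977)

\noindent
[{\bf PY\/}] A. Petrunin, A. Yashinski, {\it Piecewise distance preserving
maps\/}, St. Petersburg Math. J. 27 (2016)

\noindent
[{\bf Z\/}] V. A. Zalgaller, {\it Isometric imbedding of polyhedra\/}
(in Russian), Dokl. Akad. Nauk SSSR 123 (1958)

\end{document}
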